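\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A sharp threshold for arbitrarily accurate gates between atoms
coupled to a hot mechanical resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two trapped atoms coupled magnetically to a micro-cantilever
at arbitrary temperature. Each atom holds one qubit in a pair of levels
with equal magnetic moments, while its moment is subject to dephasing.
Earlier gates for such systems have an error floor set by the
cooperativity $C$, the lowest being of order $\ln C/C$. We show that the
floor can be removed. For every fixed $C>1$, a deterministic
controlled-NOT gate with error $\epsilon$ can be performed in a time
polynomial in $1/\epsilon$, without ground-state cooling and without extra
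qubits for entanglement purification. The gate is assembled from small
rotations, each produced by a ladder of weak local measurements, and its
fidelity is obtained in closed form. The threshold is sharp: for $C\le1$,
no local control of the atoms combined with Gaussian control of the
cantilever can entangle the atoms. Limits from spin flips and imperfect
control are discussed.
\end{abstract}

\maketitle

Mechanical resonators can now be prepared in their ground state
\cite{cooling} and used in small quantum processors \cite{yang}. The soft,
low-frequency resonators that couple well to a single magnetic moment,
however, hold hundreds of thermal phonons even in a dilution refrigerator.
Their usefulness for quantum logic depends on how far a gate can be
shielded from this noise.

Building on Ref.~\cite{treutlein}, Geraci and Kitching proposed a
controlled-NOT (CNOT) gate between a $^{87}$Rb atom in an optical lattice
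and the phonon qubit of a magnetic cantilever \cite{gk}. They assumed
ground-state cooling and estimated a fidelity of $0.87$, limited by
mechanical decoherence. Later schemes avoid cooling by storing both qubits
in spins and using the resonator as a mediator. Their performance is set by
the cooperativity $C$, which compares the coupling with the spin and
mechanical noise. Geometric-phase gates have errors of order $C^{-1/2}$
\cite{rabl,schuetz}. The best scaling known to us is that of Rosenfeld
\textit{et al.} \cite{rosenfeld}, who herald a Bell pair by measuring the
resonator and use it to teleport a gate between two protected memories. In
the normalization used below, their error is about $\ln C/(2C)$ for large
$C$ and tends to $1/2$ as $C\to1$.

In all of these schemes a given device has an error floor. Entanglement
purification can lower it, but requires further protected qubits at each
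node \cite{purify}, which an alkali atom at low field does not have. With a
single protected qubit per node, repetition can purify a parity
\emph{projection} \cite{campbell,vaknin}, but this does not provide a
unitary gate between two nodes.

In this paper we show that the floor can be removed with one protected
qubit per atom, and we find the exact cooperativity at which this becomes
possible. As in Refs.~\cite{rabl,schuetz,rosenfeld}, the cantilever
mediates the gate and does not store a qubit. The new ingredient is a local
measurement protocol that extracts an accurate rotation from a pair that is
only barely entangled.

We take two $^{87}$Rb atoms, $A$ and $B$, equally coupled to one cantilever
of the kind considered in Ref.~\cite{gk}, with the bias field along the
oscillating field of the tip. The levels $\ket{F,m_F}=\ket{2,1}$ and
$\ket{1,-1}$ have $g_Fm_F=1/2$, while $\ket{2,-1}$ and $\ket{1,1}$ have
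$g_Fm_F=-1/2$. These four levels form two qubits. The \emph{pointer}, with
states $\ket0,\ket1$ and Pauli operators $\sigma_{x,y,z}$, is the sign of
$g_Fm_F$. The \emph{memory}, with Pauli operator $Z$, is the value of $F$.
A longitudinal magnetic field acts on the pointer alone, whether it comes
from the cantilever or from noise.

The coupling of each atom is $\hbar g_{\rm eff}\sigma_z(a+a^\dagger)$, with
$g_{\rm eff}$ as defined in Ref.~\cite{gk}. Flipping the pointers every
half mechanical period makes it resonant. In the rotating frame one obtains
the model of Ref.~\cite{rosenfeld},
\begin{align}
\dot\rho={}&-ig[Sx,\rho]+\frac{\Gamma}{2}\sum_{j=A,B}\cD[\sigma_z^j]\rho
\nonumber\\
&+\kappa(\bar n+1)\cD[a]\rho+\kappa\bar n\,\cD[a^\dagger]\rho .
\label{me}
\end{align}
Here $S=\sigma_z^A+\sigma_z^B$, $a=(x+ip)/\sqrt2$,
$g=2\sqrt2\,g_{\rm eff}/\pi$, and
$\cD[c]\rho=c\rho c^\dagger-\{c^\dagger c,\rho\}/2$. The pointer dephasing
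rate is $\Gamma$, the energy damping rate is $\kappa$, and $\bar n$ is the
occupation of the bath. We define
\begin{equation}
C=\frac{g^2}{\Gamma\gamma},\qquad \gamma=\kappa\left(\bar n+\tfrac12\right).
\end{equation}
For $\bar n\gg1$ this is $8/\pi^2$ times the cooperativity of
Ref.~\cite{rosenfeld}.

We allow ideal, instantaneous operations and measurements on each atom, and
classical communication. We also allow Gaussian control of the cantilever:
linear forces, parametric driving, linear coupling to auxiliary modes in
Gaussian states, and homodyne detection. All choices may depend on earlier
outcomes. The gate error is $\epsilon=1-\mathcal F$, where $\mathcal F$ is
the process fidelity. Within this model we prove two statements.

(i) \textit{Let $C>1$ and $\alpha>(C+1)/(C-1)$. A CNOT gate between the
memories can be performed with error $\epsilon$ in time
$O(\epsilon^{-\alpha})$ as $\epsilon\to0$, without postselection and for
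any initial state of the cantilever.}

(ii) \textit{Let $C\le1$, and let the cantilever start in a thermal state
uncorrelated with the atoms. Then no protocol can entangle the atoms, and
$\epsilon\ge1/2$. This holds even with postselection and with any number of
perfect ancillas at each atom.}

\textit{Heralded pointer pairs.}
Pairs are produced as in Ref.~\cite{rosenfeld}. We need a version that
holds for interaction times $T$ longer than $1/\kappa$. Each pointer is
prepared in $(\ket0+\ket1)/\sqrt2$, and the memories are left alone. Since
$S$ is conserved, the quadrature $p$ obeys
\begin{equation}
dp=-\tfrac{\kappa}{2}p\,dt-gS\,dt+\sqrt\gamma\,dB_t ,
\end{equation}
where $B_t$ is a Wiener process. A back-action-evading measurement of $p$
\cite{bae} disturbs only $x$, which does not enter this equation. We
measure $p$ at times $0$ and $T$, each time with imprecision variance
$\Delta^2$, and monitor it in between with white imprecision noise of
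intensity $S_m$. From the record we form the estimate $Y$ of
$p(T)-p(0)+(\kappa/2)\int_0^Tp\,dt$. Given $S$, it is Gaussian with mean
$-gST$ and variance
\begin{equation}
\sigma_Y^2=\gamma'T+2\Delta^2,\qquad \gamma'=\gamma+\kappa^2S_m/4 .
\end{equation}
It is independent of the initial state of the cantilever, so successive
attempts are independent.

Let $R=2gT/\sigma_Y$, and take $T$ large enough that $R\ge1$. We accept the
attempt if $|Y|\le\sigma_Y/R$. This happens with probability $P$ when $S=0$
and with probability $bP$ when $S=\pm2$, where $b\le1$. We then apply
$e^{i\phi S/2}$, with $\phi$ drawn at random from $\{0,2\pi/3,4\pi/3\}$, to
remove coherences between different values of $S$. Finally we flip pointer
$B$. The $S=0$ subspace is decoupled from the cantilever and only dephases.
The accepted state is therefore
\begin{align}
\rho_P=\frac{1}{2(1+b)}\Big[&\ket{00}\bra{00}+\ket{11}\bra{11}\nonumber\\
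&+v\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big)\nonumber\\
&+b\big(\ket{01}\bra{01}+\ket{10}\bra{10}\big)\Big],
\label{pair}
\end{align}
with $v=e^{-2\Gamma T}$.

For a standard normal variable $\zeta$, the ratio $b$ equals $e^{-R^2/2}$
times the mean of $\cosh R\zeta$ conditioned on $|\zeta|\le1/R$. The
Gaussian weight decreases with $|\zeta|$, so this mean is at most the
uniform average, $\sinh1<1.2$. Also
$R^2/2\ge2g^2T/\gamma'-4g^2\Delta^2/\gamma'^2$. Hence
\begin{equation}
b\le K v^{C'},\qquad P\ge\sqrt{\frac{2}{\pi e}}\,\frac1R ,
\label{bv}
\end{equation}
where $C'=g^2/(\Gamma\gamma')$ and $K=1.2\,e^{4g^2\Delta^2/\gamma'^2}$ do
not depend on $T$. Reducing $S_m$ brings $C'$ as close to $C$ as desired.
For $C'>1$, a long interaction thus gives $b\ll v\ll1$. Such a pair has a
Bell-state fidelity close to $1/2$, but its bit errors are much smaller
than its remaining coherence.

\textit{Quantum gates from weakly entangled pairs.}
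Up to single-qubit rotations, a CNOT gate is $U=e^{-i\pi W/4}$ with
$W=Z_AZ_B$. We divide it into $N$ small rotations. A rough estimate shows
why the standard way of teleporting them \cite{teleport} is not enough. A
phase error in the pair only reverses the sign of a rotation, so phase
errors average down to about $1/(Nv^2)$. Each bit error, however, damages a
memory, which adds $Nb$. The sum is small only if $b\ll v^2$, that is, for
$C>2$. To reach $C=1$, the damage per step must shrink with the rotation
angle. The following protocol achieves this. It uses many rounds of
communication, a resource known to help in other tasks
\cite{fortescue,wakakuwa}.

After a pair is heralded, each atom applies a controlled-$Z$ gate between
its pointer and its memory. The pointers are then measured, and the
outcomes are used to form guesses $\hat\jmath$ and $\hat k$ of their
values. The correction $Z_A^{\hat\jmath}Z_B^{\hat k}$ is applied and the
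pointers are reset. An outcome with measurement operator (POVM element) $E$
maps a memory state $\chi$ to
\begin{align}
\sum_{j,k,j',k'}&\bra{jk}\rho_P\ket{j'k'}\,\bra{j'k'}E\ket{jk}\nonumber\\
&\times Z_A^{j+\hat\jmath}Z_B^{k+\hat k}\,\chi\,
Z_A^{j'+\hat\jmath}Z_B^{k'+\hat k}.
\label{map}
\end{align}

We describe successive measurements of one pointer by their accumulated
POVM element. Suppose this element is $E=M^\dagger M$, and let
$E=\sum_iE_i$ with $E_i\ge0$. The Kraus operators $E_i^{1/2}M^{-1}$, with
the inverse taken on the range of $M$, define a measurement after which the
accumulated element is $E_i$. We say that the atom \emph{splits} $E$.

Fix $0<\eta\le1$ and let $r=\sqrt\eta$. In the basis $\ket0,\ket1$, define
\begin{equation}
E_A(u)=\begin{pmatrix}1&r\\ r&u\end{pmatrix},\qquad
E_B(u)=\begin{pmatrix}1&-ir\\ ir&u\end{pmatrix}.
\end{equation}
Both are positive semidefinite for $u\ge\eta$. Let
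$m=\lceil\ln(1/\eta)\rceil$ and $q=\eta^{1/m}$. The measurement has three
stages, of which the second is omitted if $\eta=1$.

First, $A$ measures $\{(1\pm r\sigma_x)/2\}$ and $B$ measures
$\{(1\pm r\sigma_y)/2\}$. The outcome $(+,+)$ has the element
$E_A(1)\otimes E_B(1)/4$. The other three elements follow from it by
conjugation with $\sigma_z\otimes\sigma_z$, $\sigma_x\otimes\sigma_x$, or
their product. For those outcomes we conjugate all later elements in the
same way, and we invert both guesses if $\sigma_x\otimes\sigma_x$ is
involved. Because $\rho_P$ is invariant under these conjugations,
Eq.~(\ref{map}) gives the same result in all four cases. We may therefore
treat only $(+,+)$ and drop the factor $1/4$.

Second, the atoms take turns descending a ladder, with a fair coin deciding
who begins. On rung $i=1,\dots,m$, one atom and then the other performs the
split
\begin{equation}
E(q^{i-1})=E(q^i)+(q^{i-1}-q^i)\ket1\bra1 .
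\label{rung}
\end{equation}
We call the second outcome a click. A click stops the ladder.

Third, the guesses are made. If there was no click, the guess is $(0,0)$.
If $A$ clicked, we set $\hat\jmath=1$. Atom $B$, whose current element is
$E_B(u)$ for some $u\ge\eta$, then performs the split
\begin{equation}
E_B(u)=\Big(1-\frac\eta u\Big)\ket0\bra0+
\begin{pmatrix}\eta/u&-ir\\ ir&u\end{pmatrix},
\label{last}
\end{equation}
and we set $\hat k=0$ for the first outcome and $\hat k=1$ for the second.
A click at $B$ is treated in the same way with the roles exchanged.

We now evaluate Eq.~(\ref{map}). Without a click the element is
$E=E_A(\eta)\otimes E_B(\eta)$. Its diagonal is $(1,\eta,\eta,\eta^2)$, and
$\bra{11}E\ket{00}=i\eta$. The resulting map is
\begin{align}
\Lambda_0(\chi)=\frac{1}{2(1+b)}\Big\{&\chi-iv\eta[W,\chi]+\eta^2W\chi W
\nonumber\\
&+b\eta\big(Z_A\chi Z_A+Z_B\chi Z_B\big)\Big\}.
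\label{L0}
\end{align}
It occurs with probability $p_0=(1+\eta^2+2b\eta)/[2(1+b)]$, whatever the
state of the memories.

After a click, one factor of $E$ is proportional to $\ket1\bra1$, so the
terms containing $v$ vanish. The memories are then unchanged unless a guess
is wrong. For a click at $A$, the only wrong guess is $(1,1)$ when the
pointers are in $\ket{10}$. By Eqs.~(\ref{rung}) and (\ref{last}), this
gives a $Z_B$ error with probability
\begin{equation}
\frac{b}{2(1+b)}\,(q^{i-1}-q^i)\,\frac{\eta}{u}.
\end{equation}
Here $u=q^{i-1}$ if the clicking atom moves first on the rung, and $u=q^i$
if it moves second. The factor $(q^{i-1}-q^i)/u$ is thus $1-q$ or $1/q-1$
on every rung. This is the purpose of taking turns: neither $u$ ever falls
far below the other. Summing over rungs and averaging over the coin, we
find the total map for a click,
\begin{equation}
\Lambda_c(\chi)=(1-p_0-2p_e)\chi+p_e\big(Z_A\chi Z_A+Z_B\chi Z_B\big),
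\end{equation}
where $p_e=b\eta L/[2(1+b)]$ and
\begin{equation}
L=\frac m2\Big(\frac1q-q\Big)=m\sinh\frac{\ln(1/\eta)}{m}
\le\sinh(1)\ln\frac1\eta .
\label{L}
\end{equation}
For $\eta=1$ we have $L=0$.

One \emph{step} of the gate consumes pairs until a ladder ends without a
click. Nothing is discarded, and the step is the trace-preserving map
$\Lambda=\Lambda_0\sum_{l\ge0}\Lambda_c^{\,l}$. All of these maps multiply
each operator $\ket z\bra{z'}$ of the memory basis by a number, so the
series can be summed. For $z=z'$ the multiplier of $\Lambda$ is $1$. If $z$
and $z'$ differ in one memory or in both, it is, respectively,
\begin{align}
\lambda_1&=\frac{1-\eta^2-2iv\eta w}{1+\eta^2+2b\eta(1+L)},\label{l1}\\
\lambda_2&=\frac{1+\eta^2-2b\eta}{1+\eta^2+2b\eta(1+2L)},\label{l2}
\end{align}
where $W\ket z=w\ket z$. The corresponding multipliers of the ideal gate
$U$ are $1$, $-iw$ and $1$.

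We choose $\eta=\tan(\theta/2)$, with $0<\theta\le\pi/2$ fixed by
\begin{equation}
v\tan\theta=\tan\frac{\pi}{2N}.
\label{theta}
\end{equation}
For $N=1$ this means $\theta=\pi/2$. The phase of $\lambda_1$ is then
$-w\pi/(2N)$. Consequently $\Lambda^N$ is exactly $U$ followed by a mixture
of the Pauli operators $1$, $Z_A$, $Z_B$ and $W$, and
\begin{equation}
\mathcal F=\tfrac14\left(1+2|\lambda_1|^N+\lambda_2^N\right).
\label{F}
\end{equation}
Since the residual noise is a Pauli channel, $1-\mathcal F$ also equals
half the diamond-norm distance from the ideal gate. For $N=1$,
Eq.~(\ref{F}) gives $\mathcal F=(1+v)/[2(1+b)]$, which is the fidelity
found in Ref.~\cite{rosenfeld}.

To bound the error for general $N$, we use $1-y^N\le N(1-y)$ for
$0\le y\le1$. We also use
$[(1-\eta^2)^2+4v^2\eta^2]^{1/2}\ge1-\eta^2+2v^2\eta^2$, which follows by
squaring. The denominators in Eqs.~(\ref{l1}) and (\ref{l2}) are at least
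$1+\eta^2$, so
\begin{equation}
\epsilon\le N\left[(1-v^2)\sin^2\frac\theta2+b(1+L)\sin\theta\right].
\end{equation}
By convexity $\tan(v\theta)\le v\tan\theta$, and Eq.~(\ref{theta}) gives
$\theta\le\pi/(2Nv)$. It also gives $\theta\ge\pi/(2N)$, and hence
$\eta\ge\pi/(4N)$. Equation~(\ref{L}) then yields
$\frac\pi2(1+L)\le2\ln3N$. We arrive at
\begin{equation}
\epsilon\le\frac{\pi^2}{16}\,\frac{1-v^2}{Nv^2}+\frac{2b}{v}\,\ln3N .
\label{bound}
\end{equation}
The effect of bit errors now grows only logarithmically with $N$. The
condition for an accurate gate is therefore essentially $b\ll v$, while the
pair in Eq.~(\ref{pair}) is entangled precisely when $b<v$.

An attempt is accepted with probability $P(1+b)/2$, and the ladder then
completes a step with probability $p_0$. The product of the two is at least
$P/4$. By Eq.~(\ref{bv}), the mean duration of the gate obeys
\begin{equation}
\bar t\le 4NT/P\le9RNT .
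\label{time}
\end{equation}
If a fixed duration is required, we stop at time $2\bar t$, rounded up to a
whole attempt. By the Chernoff bound, this adds at most $e^{-N/4}$ to the
error.

For $C>1$ we pick $S_m$ so that $C'>1$, and we set
$N=\lceil v^{-(C'+1)}\rceil$. As $T\to\infty$ we have $R=O(T^{1/2})$, and
Eqs.~(\ref{bv}), (\ref{bound}) and (\ref{time}) give
\begin{align}
\epsilon&=O\big(T\,e^{-2(C'-1)\Gamma T}\big),\nonumber\\
\bar t&=O\big(T^{3/2}\,e^{2(C'+1)\Gamma T}\big).
\end{align}
Thus error $\epsilon$ is reached in time $O(\epsilon^{-\alpha})$ for any
$\alpha>(C'+1)/(C'-1)$. Since $C'$ can be taken arbitrarily close to $C$,
this proves statement (i).

\textit{Separability below threshold.}
For $C\le1$ the cantilever can be replaced by a classical oscillator that
is driven by local measurement records. The argument uses the known
trade-off between decoherence and diffusion in classical--quantum dynamics
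\cite{hybrid}, and the classical description of Gaussian operations
\cite{mari}. The related bound of Refs.~\cite{ktm,li}, applied between one
atom and everything else with damping neglected, excludes only
$C\le1/2$.

We allow somewhat more than Eq.~(\ref{me}). Atom $j$ may have any finite
number of levels, including ancillas, with a Hermitian operator $F_j$ in
place of $\sigma_z^j$. By shifting its pulses it may couple to any
quadrature $e_j\cdot\xi$, where $\xi=(x,p)$ and $e_j(t)$ is a unit vector.
Let $e_j^\perp$ be $e_j$ rotated by $90^\circ$, taking the $x$ axis to the
$p$ axis.

We take the Wigner transform over the cantilever alone. This gives an
operator $\rho(\xi)$ on the atoms. Multiplying by $x$ from the left or the
right becomes $x\pm\frac i2\partial_p$, so the master equation becomes,
exactly,
\begin{align}
\partial_t\rho={}&\sum_j\Big(-ig\,(e_j\cdot\xi)[F_j,\rho]
+\frac g2\{F_j,e_j^\perp\cdot\nabla\rho\}\nonumber\\
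&+\frac\Gamma2\cD[F_j]\rho\Big)
+\frac\kappa2\nabla\cdot(\xi\rho)+\frac\gamma2\nabla^2\rho .
\label{wig}
\end{align}
The matrix
\begin{equation}
D=\gamma\,\openone-\frac{g^2}{2\Gamma}\sum_je_j^\perp e_j^{\perp{\sf T}}
\ \ge\ \gamma(1-C)\,\openone
\end{equation}
is positive semidefinite for $C\le1$. We can therefore define a classical
trajectory $\xi_t$, and an operator $K_j$ on each atom, by the It\^o
equations
\begin{align}
d\xi_t&=-\frac\kappa2\xi_t\,dt-\frac{g}{\sqrt{2\Gamma}}\sum_je_j^\perp dy_j
+D^{1/2}d{\bf B},\\
dK_j&=\Big[-ig\,(e_j\cdot\xi_t)F_j-\frac\Gamma4F_j^2\Big]K_j\,dt\nonumber\\
&\qquad+\sqrt{\Gamma/2}\;F_jK_j\,dy_j .
\end{align}
Here $y_A$, $y_B$ and the two components of ${\bf B}$ are independent
Wiener processes. Initially $K_j=\openone$, and $\xi_0$ is drawn from the
Wigner function of the thermal state, which is positive. For an initial
atomic state $\rho_0$, the solution of Eq.~(\ref{wig}) is
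\begin{equation}
\rho(\xi,t)=\mathbb E\big[\delta(\xi-\xi_t)\,
(K_A\otimes K_B)\rho_0(K_A\otimes K_B)^\dagger\big].
\label{unravel}
\end{equation}

This is checked by It\^o's formula. The equation for $K_j$ supplies the
commutator and the dephasing term. The increment $d\xi_t$ has drift
$-\kappa\xi_t/2$ and covariance $\gamma\openone\,dt$, which supply the last
two terms of Eq.~(\ref{wig}). The shared noise $dy_j$ gives a cross term
with coefficient $(g/\sqrt{2\Gamma})\sqrt{\Gamma/2}=g/2$, which is the
anticommutator. There is no cross term between $K_A$ and $K_B$, because
$y_A$ and $y_B$ are independent.

Every allowed control preserves the form of Eq.~(\ref{unravel}). A local
operation multiplies $K_A$ or $K_B$ by a Kraus operator. An auxiliary
Gaussian mode adds coordinates to $\xi$, drawn from a positive
distribution. A Gaussian unitary maps $\xi$ affinely, and homodyne
detection reads one coordinate and discards its mode. Feedback only makes
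these choices depend on classical data.

For any set of accepted outcomes, the map on the atoms is therefore a
mixture of product operators. It cannot create entanglement, and its
normalized Choi state is separable between $A$ and $B$. The Choi state of
the CNOT gate has two equal Schmidt coefficients, so its overlap with any
separable state is at most $1/2$. This proves statement (ii).

\textit{Noise sources and practical limits.}
The bounds above can be evaluated directly. We take $\Delta$ and $S_m$ to
be negligible, so that $b\le1.2\,v^C$. For $C=100$, the single teleported
gate of Ref.~\cite{rosenfeld} has a smallest error of $0.031$. Choosing
$v=0.9$ and $N=100$ gives $\epsilon<2\times10^{-3}$ with
$\bar t<220/\Gamma$. For $C=10$, the single gate has an error of $0.17$.
Choosing $v=0.4$ and $N=1000$ gives $\epsilon<9\times10^{-3}$ with
$\bar t<2\times10^4/\Gamma$.

The cantilever of Ref.~\cite{gk} has $g_{\rm eff}/2\pi=12.7$ Hz, a
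frequency of $1.1$ MHz, and $Q=3\times10^5$. In a 10 mK bath,
$\bar n\approx190$, $g\approx72$ s$^{-1}$ and
$\gamma\approx4.4\times10^3$ s$^{-1}$. It lies above threshold if
$\Gamma\lesssim1.2$ s$^{-1}$, or if $\Gamma\lesssim40$ s$^{-1}$ for
$Q=10^7$. The relevant noise is that near the mechanical frequency, since
the pulse train cancels slow field drifts.

The accuracy is bought with time, so effects omitted from Eq.~(\ref{me})
matter. Additional error events at total rate $\Gamma_x$ add at most
$\Gamma_x t$ to the error of a gate of duration $t$, and each imperfect
local operation adds its own error. The remarks that follow are estimates
and are not part of statements (i) and (ii).

The nuclear moment and the quadratic Zeeman shift make the two moments in
each doublet differ by a few parts in $10^3$. This dephases the memory at a
rate of order $10^{-5}\Gamma$. It would roughly double the error in the
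$C=100$ example and spoil the $C=10$ example. The same mismatch couples the
memory weakly to the cantilever, and this coupling has to be echoed away.

Spin flips also damage the memory, so their rate must be far below
$\Gamma$. The thermal field noise of the metal mirror in Ref.~\cite{gk}
causes flips and dephasing at comparable rates. With that mirror the
advantage would be lost, and a surface with much weaker transverse noise
would be needed. An electron spin with a long relaxation time and a nuclear
memory, as in Ref.~\cite{rosenfeld}, is described by the same model.

Each ladder uses $O(\ln N)$ local measurements, which must not reveal the
memory and must preserve the coherence of the pointer. Each one has two
outcomes and acts on four levels. It can thus be written as a unitary on
the eight ground sublevels of $^{87}$Rb followed by a binary projective
measurement. The four extra levels are occupied only momentarily and need
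no protection. These measurements are nevertheless more demanding than the
readout assumed in Ref.~\cite{rosenfeld}.

We have shown that spin dephasing and mechanical thermal noise impose no
error floor on a cantilever-mediated gate once $C>1$, even with a single
protected qubit per atom. Under Gaussian control of the cantilever, the
cooperativity needed for an arbitrarily accurate gate is exactly that
needed for any entanglement at all. We do not know whether non-Gaussian
operations such as phonon counting can make accurate gates possible at
lower $C$ with these atoms, or whether the exponent $(C+1)/(C-1)$ is
optimal. The bound in Eq.~(\ref{bound}) holds for any source of the pairs
in Eq.~(\ref{pair}), and so applies also to photonic links with strongly
biased noise \cite{vaknin}.

\end{document}
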